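# A short proof that *st*-Planar Edge Completion is fixed-parameter tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khazaliya, Kindermann, Liotta, Montecchiani and Simonov showed that one can decide in time $2^{O(k^2)}n^2$ whether a biconnected digraph can be made $st$-planar by adding at most $k$ arcs. We replace their dynamic program over SPQR-trees by a single branching rule, which removes one source at a time until an ordinary planarity test gives the answer. The proof consists of four elementary lemmas. It does not need biconnectivity, and it improves the running time to $2^{O(k\log k)}n$.

## 1. Introduction

A digraph is **$st$-planar** if it is acyclic, has exactly one source $s$ and one sink $t$, and admits a planar embedding with $s$ and $t$ on the outer face. Given an $n$-vertex digraph $G$ and an integer $k\ge0$, the **$st$-Planar Edge Completion** problem asks whether $G$ can be made $st$-planar by adding at most $k$ arcs. A digraph is **upward planar** if it has a crossing-free drawing in which every arc rises strictly from its tail to its head.

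### Previous results

Testing upward planarity is NP-complete [7], and hence so is the completion problem. The best previous result on the latter is the main theorem of Khazaliya et al. [12]: biconnected instances can be solved in time $2^{O(k^2)}n^2$.

To our knowledge, theirs is the only published proof. It encodes embeddings by SPQR-trees, upward drawings by angle assignments, and partial solutions by boundary signatures. It has separate routines for series, parallel and rigid nodes and for the root, and a further routine for completing a single face. The authors remark that their method extends to connected graphs at the price of more technical work. They ask whether the dependence on $n$ can be made linear and whether the dependence on $k$ can be improved.

For upward planarity itself, Chaplick et al. [3] give an $O(\sigma\,1.45^{\sigma}n^2\log^3 n)$ algorithm for digraphs with $\sigma$ sources, also by dynamic programming over SPQR-trees. Linear time is known for a single source [2]. We use none of these results.

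### What is new

We give a short proof of the following stronger form of the theorem of [12]. It answers both questions above.

> **Theorem 1.** $st$-Planar Edge Completion can be solved in time $2^{O(k\log k)}\,n$ on arbitrary $n$-vertex digraphs.

A counting argument reduces Theorem 1 to the next statement, which we prove directly.

> **Theorem 2.** Upward planarity of an $n$-vertex digraph with $p$ sources and sinks in total can be tested in time $2^{O(p\log p)}\,n$.

The proofs use no graph decomposition, angle assignment or dynamic programming. Besides the fact that planar graphs have no $K_{3,3}$ minor, they rely on two classical results, both also used in [12].

**Fact A** (Di Battista and Tamassia [5], Kelly [11]; see [4, Chapter 6]). For a digraph $G$, the following are equivalent:

- $G$ is upward planar;
- $G$ has an upward planar straight-line drawing;
- $G$ is a spanning subgraph of an $st$-planar digraph.

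**Fact B** (Hopcroft and Tarjan [9]). Planarity can be tested in linear time.

### Conventions

Parallel arcs affect neither problem, so we assume there are none. A digraph with more than $3n$ arcs is then not both planar and acyclic, and we reject it at once. Connectivity refers to the underlying undirected graph.

We write $p(G)$ for the number of sources of $G$ plus the number of sinks. An isolated vertex counts twice. A vertex $x$ *reaches* $y$ if there is a directed path from $x$ to $y$, possibly of length zero. In an acyclic digraph, every vertex is reached by a source and reaches a sink.

## 2. From completion to upward planarity

A completion must lower $p$ to $2$, and only an arc from a sink to a source can lower $p$ by two. These are the only arcs we need to guess. The count is the same as in Gallai's relation between edge covers and matchings [8].

**Lemma 1.** *A digraph $G$ can be made $st$-planar by adding at most $k$ arcs if and only if there is a set $M$ of arcs, each from a sink of $G$ to a source of $G$, such that*

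$$G+M\ \text{ is upward planar}\qquad\text{and}\qquad |M|+p(G+M)-2\le k. \tag{1}$$

*Proof.* Let $G+A$ be $st$-planar with $|A|\le k$. Let $M$ consist of all arcs of $A$ that go from a sink of $G$ to a source of $G$. By Fact A, $G+M$ is upward planar. Add the arcs of $A\setminus M$ to $G+M$ one at a time. Each lowers $p$ by at most one, and the final value is $2$. Hence $p(G+M)-2\le |A|-|M|$, which gives (1).

Conversely, suppose (1) holds. By Fact A, $G+M$ is a spanning subgraph of an $st$-planar digraph $H$. The source $s$ of $H$ is a source of $G+M$, and the sink $t$ of $H$ is a sink of $G+M$. For every other source of $G+M$, add one arc of $H$ entering it. For every other sink, add one arc of $H$ leaving it. The result is a spanning subgraph of $H$ whose only source is $s$ and whose only sink is $t$, so it is $st$-planar. It has at most $|M|+p(G+M)-2\le k$ arcs that are not in $G$. ∎

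## 3. Removing a source

Throughout this section, $G$ is a connected, planar, acyclic digraph with $\sigma\ge2$ sources and $\tau$ sinks.

For a source $v$, let $N_v$ be the set of vertices reached both by $v$ and by some other source. A **junction of $v$** is a vertex of $N_v$ with no in-neighbour in $N_v$. The set $N_v$ contains no source of $G$, and no arc leaves it. The latter property implies:

$$\text{a junction of } v \text{ is reached by no other vertex of } N_v. \tag{2}$$

For a junction $a$ of $v$, construct the digraph $G_{v,a}$ from $G$ as follows.

> Add a new vertex $b$. Replace every arc $xa$ whose tail $x$ is not reached by $v$ with the arc $xb$. Then add the arcs $ba$ and $bv$.

At least one arc is replaced. Indeed, let $xa$ be the last arc of a path to $a$ from a source other than $v$. Since $x\notin N_v$, the vertex $x$ is not reached by $v$.

So $b$ is neither a source nor a sink, $v$ is no longer a source, and all other sources and sinks are unchanged. Thus

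$$G_{v,a}\ \text{ is connected}\qquad\text{and}\qquad p(G_{v,a})=p(G)-1. \tag{3}$$

We show that there are few pairs $(v,a)$, and that $G$ is upward planar exactly when some $G_{v,a}$ is.

**Lemma 2.** *Every source $v$ has at most $2\sigma\tau$ junctions.*

*Proof.* Label each junction of $v$ with a pair $(u,w)$, where $u\ne v$ is a source that reaches it and $w$ is a sink that it reaches. Suppose three junctions $a_1,a_2,a_3$ have the same label $(u,w)$. None of them is $u$ or $v$, and by (2) none is $w$.

Choose directed paths from $u$ to each $a_i$, from $v$ to each $a_i$, and from each $a_i$ to $w$. Remove the end $a_i$ from each path, and let $U,V,W$ be the vertex sets of the three resulting unions. Each set induces a connected subgraph and contains a neighbour of every $a_i$.

By (2), the sets $U$ and $V$ avoid $N_v$. They are therefore disjoint, since a common vertex would lie in $N_v$. The set $W$ lies in $N_v$, and by (2) it contains no $a_i$. Contracting $U$, $V$ and $W$ now gives a $K_{3,3}$ minor, a contradiction. So each label is used at most twice. ∎

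The next lemma is the familiar fact that contracting the only outgoing arc of a vertex preserves upward planarity (compare [2, 10]).

**Lemma 3.** *If $G_{v,a}$ is upward planar, then so is $G$.*

*Proof.* Take an upward planar straight-line drawing of $G_{v,a}$. Cut each arc entering $b$ at the horizontal line lying $\varepsilon$ below $b$. Erase the pieces above the cuts, together with $b$, $ba$ and $bv$. Join the cut points to $a$ by segments.

The new segments rise, meet each other only at $a$, and lie above the retained pieces of the cut arcs. As $\varepsilon\to0$, they converge to the erased segment $ba$. Each uncut arc that remains either has positive distance from that segment or meets it only at $a$, in a different direction. So for small $\varepsilon$ we obtain an upward planar drawing of $G$. ∎

For the converse, we sweep upward from the highest source to the first vertex where its descendants meet the rest of the graph. This is the pairing given by the "elder rule" for merge trees [6].

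**Lemma 4.** *If $G$ is upward planar, then $G_{v,a}$ is upward planar for some source $v$ and some junction $a$ of $v$.*

*Proof.* Take an upward planar straight-line drawing of $G$, perturbed so that the vertices have distinct heights. Let $v$ be the **highest source**. Colour a vertex *red* if $v$ reaches it, and *black* otherwise. Give each arc the colour of its tail.

No red arc enters a black vertex. Since $G$ is connected and has another source, some black arc enters a red vertex. The head of any such arc lies in $N_v$. So we may let $a$ be the **lowest vertex of $N_v$**, which is a junction of $v$.

Let $L$ be a horizontal line below $a$ and above all vertices lower than $a$. No vertex of $N_v$ lies below $L$. Hence the drawing below $L$ is the disjoint union of a *red part*, whose lowest point is $v$, and a *black part*. Order the arcs crossing $L$ from left to right.

*(i) The red arcs crossing $L$ are consecutive.* Suppose a black arc crosses $L$ between two red ones. From the three crossing points, follow directed paths backwards: the outer two to $v$, and the middle one to any source. The outer curves lie in the red part and the middle curve in the black part, so the middle curve stays strictly between the others as it descends. The outer curves meet at $v$. Hence the middle curve ends at a source higher than $v$, a contradiction.

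*(ii) The arcs entering $a$ all cross $L$ and are consecutive.* They cross $L$ because their tails are lower than $a$. Any two of them form a triangle with $L$ that contains no vertex except $a$. An arc crossing $L$ between them enters this triangle, so it must end at $a$.

The intervals in (i) and (ii) intersect, since the last arc of a path from $v$ to $a$ lies in both. Their union is therefore an interval, and the order along $L$ has the form

$$X,\ B_1,\ R,\ B_2,\ Y.$$

Here $R$ consists of the red arcs, $B_1\cup B_2$ consists of the black arcs entering $a$, and $X,Y$ contain the remaining arcs. The arcs of $B_1\cup B_2$ are exactly those replaced in $G_{v,a}$. There is at least one, so after reflecting the drawing if necessary, $B_1$ is nonempty.

Cut the drawing along $L$. Translate its three pieces into three separate horizontal strips: the black part at the bottom, the red part in the middle, and the part above $L$ at the top. We reconnect them as follows.

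```
 top       X     ba        R        Y
           |     |       | | |      |
 middle    |     |    [red part]    |
           |     |         v        |
           |      \       /         |
           |       \     /          |
           |          b             |
           |       /     \          |
 bottom    X     B1       B2        Y
```

- The bottom piece has loose ends $X,B_1,B_2,Y$. Join the consecutive ends $B_1,B_2$ to a new vertex $b$ above them. From $b$, start the arcs $ba$ and $bv$, in this left-to-right order.
- End $bv$ at the lowest point $v$ of the middle piece. Lead $X$ and $ba$ past that piece on its left, and $Y$ on its right. The loose ends now read $X,ba,R,Y$.
- In the top piece, keep one arc of $B_1$ to serve as the final part of $ba$, and erase the rest of $B_1\cup B_2$. The loose ends of this piece now also read $X,ba,R,Y$.

Two rows of ends that appear in the same order can be joined by disjoint rising segments. So none of these connections creates a crossing, and we obtain an upward planar drawing of $G_{v,a}$. ∎

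## 4. The algorithm

**Proof of Theorem 2.** A digraph is upward planar if and only if each of its components is. For a connected digraph $G$, run the following procedure.

> **Test**$(G)$
>
> 1. If $G$ is nonplanar or has a directed cycle, reject.
> 2. If $G$ has exactly one source $s$ and one sink $t$, accept if $G+st$ is planar, and reject otherwise.
> 3. Reverse all arcs if necessary, so that $G$ has at least two sources. Accept if and only if **Test**$(G_{v,a})$ accepts for some source $v$ and some junction $a$ of $v$.

Step 1 is correct because upward planar digraphs are planar and acyclic.

In step 2, an $st$-planar digraph containing $G$ as a spanning subgraph must have source $s$ and sink $t$. By Fact A, $G$ is therefore upward planar exactly when it can be embedded with $s$ and $t$ on the outer face. This holds exactly when $G+st$ is planar.

Step 3 is correct by Lemmas 3 and 4, since reversing all arcs corresponds to turning a drawing upside down.

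For the running time, let $p=p(G)\le 2n$. By (3), the recursion has depth at most $p$. By Lemma 2, each call makes at most $2p^3$ recursive calls. So there are $2^{O(p\log p)}$ calls in total.

Each level of the recursion adds one vertex and two arcs, so every digraph that occurs has size $O(n)$. Steps 1 and 2 take time $O(n)$ by Fact B and topological sorting. For each source $v$, one search from $v$ and one from all the other sources give $N_v$ and the junctions of $v$ in time $O(n)$. Each $G_{v,a}$ is then built in time $O(n)$. The total time is $2^{O(p\log p)}n$. ∎

**Proof of Theorem 1.** An added arc removes at most one source and at most one sink. So reject if $G$ has more than $k+1$ sources or more than $k+1$ sinks.

Otherwise there are at most $(k+1)^2$ possible arcs from a sink to a source. Any set $M$ satisfying (1) has at most $k$ arcs, since then $p(G+M)\ge2$. This leaves at most

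$$\big((k+1)^2+1\big)^k=2^{O(k\log k)}$$

candidates for $M$. Each has $p(G+M)\le 2k+2$, so Theorem 2 lets us check (1) in time $2^{O(k\log k)}n$. By Lemma 1, the answer is yes exactly when some candidate passes. ∎

## 5. A remark on prescribed embeddings

The theorem in [12] is worded for a "plane" digraph, but both the problem defined there and the algorithm allow any embedding. This is the problem solved by Theorem 1. For completeness, we note that Lemma 1 also gives time $2^{O(k\log k)}n^2$ when the embedding of a biconnected digraph $G$ must be preserved.

Fact A also holds with a prescribed embedding [4, 5]. Hence so does Lemma 1, where the upward drawing of $G+M$ must now induce the given embedding of $G$. We may assume that $G$ is acyclic and has at most $k+1$ sources and at most $k+1$ sinks. Let $m$ be its number of arcs, and let $p=p(G)$.

Let $c(f)\ge2$ be the number of changes of direction around the cycle bounding a face $f$. This number is even. At a vertex that is neither a source nor a sink, at least two of the incident faces have no change of direction. Euler's formula therefore gives

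$$\sum_f\big(c(f)-2\big)\le 2m-2(n-p)-2(m-n+2)=2p-4\le 4k.$$

So at most $2k$ faces have $c(f)>2$. An arc from a sink to a source cannot lie in a face with $c(f)=2$, because it would close a directed cycle.

Try every candidate $M$, every crossing-free assignment of its arcs to these at most $2k$ faces, and each of the at most $k+1$ parts of the old outer face as the new outer face. This gives $2^{O(k\log k)}$ embedded digraphs. Each can be tested for an embedding-preserving upward drawing in time $O(n^2)$ [1].
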